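\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tp}{\widetilde{\partial}}
\newcommand{\tz}{\widetilde{z}}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\tJ}{\widetilde{J}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\title{\bf Exact Equivalence and Optimal Orders of\\
Quasi-Grammian and Quasi-Wronskian Solutions of the\\
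Anti-Self-Dual Yang--Mills Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quasi-Grammian and quasi-Wronskian solutions of the anti-self-dual Yang--Mills (ASDYM) equation are shown to coincide exactly, up to a constant scalar. This holds for every gauge group $\GL(n,\C)$, every holomorphic seed solution and all invertible constant spectral matrices, including Jordan blocks and overlapping spectra. Exact equivalence was previously known for $n=2$, the vacuum seed and distinct spectral parameters. The orders needed for the conversion are also determined. A quasi-Grammian of order $N$ is a quasi-Wronskian of order $N$, whereas a quasi-Wronskian of order $N$ is a quasi-Grammian of order at most $(n-1)N$. The latter bound becomes $nN$ if the two Grammian spectra must be disjoint, and $\lfloor n/2\rfloor N$ under the unitary reduction in split signature. None of these bounds can be lowered, even by gauge transformations. Hence the two families agree order by order for $\GL(2,\C)$, $\mathrm U(2)$ and $\mathrm U(3)$, and for no larger group in either series.
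\end{abstract}

\tableofcontents

\section{Introduction}

Exact solutions of an integrable equation can usually be produced by several methods, and comparing the resulting formulas is a first step toward classifying them. The model case is the KP equation. Its soliton $\tau$-functions, which Sato theory \cite{Sato} parametrizes by points of a Grassmannian, can be written either as Wronskians or as Grammians, and the two forms are equivalent \cite{CLM}. In four dimensions the same question arises for the anti-self-dual Yang--Mills (ASDYM) equation, from which many lower-dimensional integrable equations descend \cite{Ward,MW}. In Yang's form \cite{Yang} it is also the field equation of the four-dimensional Wess--Zumino--Witten (WZW$_4$) model.

The ASDYM equation has two families of solutions written as quasideterminants \cite{GR}. Iterated Darboux transformations give quasi-Wronskians \cite{NGO,GHHN}. Binary Darboux transformations and the Cauchy matrix approach give quasi-Grammians \cite{NGO,LQYZ,LHHZ}. For $2\times2$ fields, Li, Hamanaka, Huang and Zhang \cite{LHHZ} matched the one- and two-soliton action densities of the two families. Huang \cite{Huang} showed that the $N$-soliton solutions agree asymptotically up to a constant matrix, and proposed an extension to $\mathrm U(n)$. The strongest result known to us is that of Li \cite{Li1}. It gives an exact identity between the two Yang matrices, and between their determinants, for $\GL(2,\C)$, the vacuum seed and pairwise distinct spectral parameters. These determinants act as $\tau$-functions for the Yang--Mills density \cite{McL,Li2}.

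In the present paper we remove all three restrictions of \cite{Li1} (Theorem~\ref{thm:equiv}). We then find the exact order needed to pass from either family to the other (Theorem~\ref{thm:orders}). The answer shows that the equality of orders found in \cite{Huang,Li1} is special to low rank. For $n\ge3$ there are quasi-Wronskians of order $N$ whose gauge fields are not equivalent to that of any quasi-Grammian of order less than $(n-1)N$.

Several ingredients are classical. At a fixed space-time point, the two formulas are the descriptions of a matrix polynomial by its null data \cite{GLR} and of a rational matrix by its null and pole data \cite{BGR}. Polynomial and transfer-matrix forms of Darboux matrices, and the passage between them by a scalar factor, are discussed in \cite{Cie,Sak}. That passage is also the mechanism of \cite{Li1}. Higher-order poles are treated in \cite{DT} for Ward solitons and in \cite{LW} for general Lax pairs. We add two tools. The first is a normal form showing that the null and pole data can always be chosen to solve the ASDYM linear systems (Lemma~\ref{lem:normal}). The second is an inequality that controls these data throughout a gauge equivalence class (Lemma~\ref{lem:gap}).

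Section 2 fixes the setting, and Section 3 defines the two families. Section 4 characterizes both in terms of Darboux matrices. Section 5 proves the equivalence and the optimal orders, and applies them to $N$-soliton solutions. Section 6 contains concluding remarks. Technical proofs are collected in the appendices.

\section{ASDYM Equation and Linear System}

Let $\C^4$ carry the metric $ds^2=2(dz\,d\tz-dw\,d\tw)$. In the gauge $A_{\tz}=A_{\tw}=0$, $A_z=-(\partial_zJ)J^{-1}$, $A_w=-(\partial_wJ)J^{-1}$, the ASDYM equation for $\GL(n,\C)$ is the Yang equation
\begin{equation}\label{yang}
\partial_{\tz}\big[(\partial_zJ)J^{-1}\big]-\partial_{\tw}\big[(\partial_wJ)J^{-1}\big]=0 .
\end{equation}
The WZW$_4$ action density depends on $J$ only through the four currents $(\partial_mJ)J^{-1}$ \cite{HHK}. It is therefore unchanged when $J$ is multiplied by a constant scalar.

Throughout, $n\ge2$. The pair $(\partial,\tp)$ stands for either $(\partial_z,\partial_{\tw})$ or $(\partial_w,\partial_{\tz})$, and \emph{every equation containing it is meant for both choices}. We fix a solution $J_0$ of \eqref{yang}, the seed, and work in either of two settings:
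\begin{itemize}
\item $J_0$ is entire and invertible, and $\cM$ is the field of meromorphic functions on $\C^4$;
\item $J_0$ is holomorphic and invertible near the origin, and $\cM$ is the field of meromorphic germs there.
\end{itemize}
Ranks and inverses are taken over $\cM$. With a spectral parameter $\zeta$, put
\[
U=(\partial J_0)J_0^{-1},\qquad \delta=\partial-\zeta\tp .
\]
The Yang equation for $J_0$ says that the two operators $\delta-U$ commute.

For $a\in\C$ write $t=\zeta-a$ and $\cO_a=\cM[[t]]$. A \emph{wave matrix} at $a$ is a matrix $\Phi\in\GL(n,\cO_a)$ with $\delta\Phi=U\Phi$. Wave matrices exist at every $a$. Indeed, the operators $\delta-U$ define a flat connection on each plane on which $\tw+\zeta z$ and $\tz+\zeta w$ are constant. Parallel transport from the point $z=w=0$ of the plane gives an invertible solution, holomorphic in all variables. We denote its Taylor series at $\zeta=a$ by $\Psi_a$. If $\det J_0$ is constant, then $\operatorname{tr}U=0$ and $\det\Psi_a=1$.

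Two solutions $J_1,J_2$, with $U_j=(\partial J_j)J_j^{-1}$, are \emph{gauge equivalent} if
\begin{equation}\label{gauge}
\partial\gamma=U_2\gamma-\gamma U_1,\qquad \tp\gamma=0
\end{equation}
for some $\gamma\in\GL(n,\cM)$. This includes $J_2=\gamma(z,w)J_1\gamma'(\tz,\tw)$, and in particular constant matrix factors on either side.

Unitarity refers to the split-signature slice on which $z,\tz,w,\tw$ are real. We put $f^*(x)=\overline{f(\bar x)}$ for $f\in\cM$, set $\zeta^*=\zeta$, and write $X^\dagger=(X^*)^T$. The seed is \emph{unitary} if $J_0^\dagger J_0=I$, and then $U^\dagger=-U$.

\section{Quasideterminant Solutions}

We need only the block form of a quasideterminant,
\[
\begin{vmatrix}A&B\\ C&\boxed{d}\end{vmatrix}=d-CA^{-1}B .
\]

\begin{defn}[Quasi-Wronskian of order $M$]\label{def:W}
Let $\tL\in\GL(nM,\C)$, and let $\Theta$ be an $n\times nM$ matrix over $\cM$ with
\begin{equation}\label{linW}
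\partial\Theta-U\Theta=(\tp\Theta)\tL .
\end{equation}
Assume that the matrix $W$ with block rows $\Theta,\Theta\tL,\dots,\Theta\tL^{M-1}$ is invertible. Put
\begin{equation}
T(\zeta)=\begin{vmatrix}\Theta&I\\ \Theta\tL&\zeta I\\ \vdots&\vdots\\ \Theta\tL^M&\boxed{\zeta^MI}\end{vmatrix},
\qquad \tJ=T(0)J_0 .
\end{equation}
\end{defn}

The solutions in \cite{GHHN,Huang} have $\Theta=(\Theta_1,\dots,\Theta_M)$ and $\tL=\diag(\Lambda_1,\dots,\Lambda_M)$ with $n\times n$ blocks. A general $\tL$ also covers the confluent cases.

\begin{defn}[Quasi-Grammian of order $N$]\label{def:G}
Let $\Lambda,\Gamma\in\GL(N,\C)$. Let $\theta,\eta,\Omega$ be matrices over $\cM$ of sizes $n\times N$, $N\times n$, $N\times N$, with $\Omega$ invertible and
\begin{align}
\partial\theta-U\theta&=(\tp\theta)\Lambda, & \partial\eta+\eta U&=\Gamma\,\tp\eta,\label{linG}\\
\Gamma\Omega-\Omega\Lambda&=\eta\theta, & \partial\Omega&=(\tp\Omega)\Lambda+(\tp\eta)\theta .\label{syl}
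\end{align}
Put
\begin{equation}
G(\zeta)=\begin{vmatrix}(\Gamma-\zeta)\Omega&\eta\\ \theta&\boxed{I}\end{vmatrix}
=I+\theta\Omega^{-1}(\zeta-\Gamma)^{-1}\eta,\qquad J=G(0)J_0 .
\end{equation}
The quasi-Grammian is \emph{separated} if $\Lambda$ and $\Gamma$ have no common eigenvalue.
\end{defn}

This is the binary Darboux transformation in the form of \cite{DMH}. In the separated case the second equation of \eqref{syl} follows from the others \cite[Appendix A]{Huang}. One then recovers \cite[Theorem 4.1]{Huang}, with $\eta=\rho^T$ and $\Gamma=\Xi^T$. We apply the names quasi-Wronskian and quasi-Grammian both to $T,G$ and to $\tJ,J$. Order $0$ means $T=G=I$.

The Sylvester equation can be written as $\eta\theta=\Omega(\zeta-\Lambda)-(\zeta-\Gamma)\Omega$. Direct multiplication then gives
\begin{gather}
G^{-1}=I-\theta(\zeta-\Lambda)^{-1}\Omega^{-1}\eta,\label{Ginv}\\
G\theta=\theta\Omega^{-1}(\zeta-\Gamma)^{-1}\Omega(\zeta-\Lambda),\qquad
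\eta G^{-1}=(\zeta-\Gamma)\Omega(\zeta-\Lambda)^{-1}\Omega^{-1}\eta .\label{Gnull}
\end{gather}

\begin{defn}[Unitary type]
Let the seed be unitary. A quasi-Grammian is of \emph{unitary type} if $\eta=\theta^\dagger$, $\Gamma=\Lambda^\dagger$ and $\Omega^\dagger=-\Omega$. A quasi-Wronskian is of \emph{unitary type} if $T^\dagger T=h(\zeta)I$ for a polynomial $h\in\C[\zeta]$.
\end{defn}

In the first case \eqref{Ginv} gives $G^\dagger G=I$, so $J$ is unitary on the real slice. In the second case $\tJ/\sqrt{h(0)}$ is unitary there.

\section{Darboux Matrices and Their Normal Form}

\subsection{Indices and the Normal Form}

A matrix over $\cM(\zeta)$ has \emph{constant poles} if its entries have a common denominator in $\C[\zeta]$.

\begin{defn}
A matrix $D\in\GL(n,\cM(\zeta))$ is a \emph{Darboux matrix of weight $M$} if
\begin{enumerate}
\item[(D1)] $D=\zeta^M(I+O(\zeta^{-1}))$ as $\zeta\to\infty$;
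\item[(D2)] $D$ and $D^{-1}$ have constant poles and are regular at $\zeta=0$;
\item[(D3)] $\delta D=U'D-DU$ with $U'$ independent of $\zeta$.
\end{enumerate}
\end{defn}

Setting $\zeta=0$ in (D3) shows that $U'=(\partial J)J^{-1}$ for $J=D(0)J_0$. The two operators $\delta-U'=D(\delta-U)D^{-1}$ commute, so $J$ solves \eqref{yang}.

At each $a\in\C$ the Smith form over $\cO_a$ reads $D=H_1t^{\kappa_a}H_2$, where $H_1,H_2\in\GL(n,\cO_a)$ and $t^{\kappa_a}=\diag(t^{\kappa_{a,1}},\dots,t^{\kappa_{a,n}})$. The integers $\kappa_{a,1}\ge\dots\ge\kappa_{a,n}$ are the \emph{indices} of $D$ at $a$. By (D1) and (D2), $\det D$ lies in $\C(\zeta)$ and behaves like $\zeta^{nM}$ at infinity. Hence
\begin{equation}\label{sum}
\sum_{a,i}\kappa_{a,i}=nM .
\end{equation}
For weight $0$, the (McMillan) \emph{degree} is
\begin{equation}\label{deg}
\deg D=\sum_{a,i}\max(\kappa_{a,i},0)=\sum_{a,i}\max(-\kappa_{a,i},0).
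\end{equation}

The next lemma says that the right factor in the Smith form can be made to solve the linear system of the seed. Its proof is in Appendix~\ref{app:normal}.

\begin{lem}[Normal Form]\label{lem:normal}
For each Darboux matrix $D$ and each $a\in\C$ there are a wave matrix $\Phi_a$, with $\det\Phi_a=\det\Psi_a$, and a matrix $H_a\in\GL(n,\cO_a)$ such that
\begin{equation}\label{normal}
D=H_a\,t^{\kappa_a}\,\Phi_a^{-1}.
\end{equation}
\end{lem}

Let $\phi_{a,i}$ be the columns of $\Phi_a$ and $\psi_{a,i}$ the rows of $\Phi_a^{-1}$. They satisfy
\begin{equation}\label{phipsi}
\delta\phi_{a,i}=U\phi_{a,i},\qquad \delta\psi_{a,i}=-\psi_{a,i}U,\qquad
\psi_{a,j}\phi_{a,i}=\begin{cases}1,&i=j,\\0,&i\ne j.\end{cases}
\end{equation}
If $g$ is a row vector with constant poles, then $gD^{-1}=g\Phi_at^{-\kappa_a}H_a^{-1}$ at each $a$. Therefore
\begin{equation}\label{test}
gD^{-1}\text{ is a polynomial in }\zeta
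\iff g\phi_{a,i}\in t^{\kappa_{a,i}}\cO_a\ \text{ for all }a,i .
\end{equation}

\subsection{Quasi-Wronskians as Darboux Matrices}

\begin{prop}\label{prop:W}
The quasi-Wronskians $T$ of order $M$ are exactly the polynomial Darboux matrices of weight $M$. The nonzero indices of $T$ at $a$ are the sizes of the Jordan blocks of $\tL$ with eigenvalue $a$.
\end{prop}

\begin{proof}
Let $T$ be a quasi-Wronskian. For a polynomial $P=\sum P_k\zeta^k$ with $n$ columns, put $\langle P\rangle=\sum P_k\Theta\tL^k$. Invertibility of $W$ means that $\langle P\rangle=0$ and $\deg_\zeta P<M$ force $P=0$. The matrix $T=\sum T_k\zeta^k$ is the unique monic polynomial of degree $M$ with $\langle T\rangle=0$. By \eqref{linW},
\[
\partial\langle P\rangle-(\tp\langle P\rangle)\tL=\langle\delta P+PU\rangle .
\]
With $U'=U-\tp T_{M-1}$, the polynomial $\delta T+TU-U'T$ has degree less than $M$ and is annihilated by $\langle\,\cdot\,\rangle$. So it vanishes, which is (D3). Moreover $W\tL W^{-1}$ is the block companion matrix of $T$. Hence $\det T=\det(\zeta-\tL)$, which gives (D2). It also follows that the Jordan type of $\tL$ depends only on $T$.

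Conversely, let $D$ be a polynomial Darboux matrix of weight $M$. Its indices are nonnegative. Take as columns of $\Theta$ the Taylor coefficients $[t^r]\phi_{a,i}$ with $0\le r<\kappa_{a,i}$. By \eqref{sum} there are $nM$ of them. Let $\tL$ have one upper Jordan block of size $\kappa_{a,i}$ and eigenvalue $a$ for each pair $(a,i)$. Right multiplication by $\tL$ then represents multiplication of the truncated series by $\zeta$. Thus \eqref{phipsi} gives \eqref{linW}, and for a polynomial row $p$ the entries of $\langle p\rangle$ are the coefficients $[t^r](p\phi_{a,i})$.

By \eqref{test}, $\langle p\rangle=0$ if and only if $pD^{-1}$ is a polynomial. If $\deg_\zeta p<M$, then $pD^{-1}$ vanishes at infinity, so $\langle p\rangle=0$ forces $p=0$. Hence $W$ is invertible. Also $\langle D\rangle=0$, so $T=D$.
\end{proof}

\subsection{Quasi-Grammians as Darboux Matrices}

\begin{prop}\label{prop:G}
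A quasi-Grammian $G$ of order $N$ is a Darboux matrix of weight $0$ with $\deg G\le N$. Conversely, every Darboux matrix $D$ of weight $0$ is a quasi-Grammian of order $\deg D$. It has a separated representation if and only if no point carries both a positive and a negative index, and in that case it has one of order $\deg D$.
\end{prop}

\begin{proof}
\emph{Step 1: $G$ is a Darboux matrix.} Conditions (D1) and (D2) follow from \eqref{Ginv}. Put $\hat\theta=\theta\Omega^{-1}$ and $U'=U-\tp(\hat\theta\eta)$. Substituting $\theta=\hat\theta\Omega$ into \eqref{linG} and using \eqref{syl}, we find
\[
(\partial\hat\theta)\Omega=U\theta+(\tp\hat\theta)\Omega\Lambda-\hat\theta(\tp\eta)\theta
=U'\theta+(\tp\hat\theta)\Gamma\Omega .
\]
Thus $\delta\hat\theta=U'\hat\theta-(\tp\hat\theta)(\zeta-\Gamma)$, while $\delta\eta=-\eta U-(\zeta-\Gamma)\tp\eta$. Hence
\[
\delta G=U'(G-I)-(G-I)U-\tp(\hat\theta\eta)=U'G-GU .
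\]

The number $\sum_i\max(-\kappa_{a,i},0)$ is the dimension over $\cM$ of the space of principal parts of $Gf$, $f\in\cO_a^n$. Each such principal part equals $\hat\theta(\zeta-\Gamma)^{-1}v$, where $v=\operatorname{Res}_{\zeta=a}(\zeta-\Gamma)^{-1}\eta f$ lies in the generalized $a$-eigenspace of $\Gamma$. Summing over $a$ gives $\deg G\le N$. If $G$ is separated, then at each point $G$ or $G^{-1}$ is regular, so indices of opposite signs cannot occur there.

\emph{Step 2: data for a given $D$.} Let $N=\deg D$. By \eqref{deg}, the sets
\[
\mathcal Z=\{(a,i,r):0\le r<\kappa_{a,i}\},\qquad
\mathcal P=\{(b,j,s):0\le s<-\kappa_{b,j}\}
\]
both have $N$ elements. Let $\theta$ have the columns $[(\zeta-a)^r]\phi_{a,i}(\zeta)$, indexed by $\mathcal Z$, and let $\Lambda$ consist of the corresponding upper Jordan blocks. Let $\eta$ have the rows $[(\xi-b)^s]\psi_{b,j}(\xi)$, indexed by $\mathcal P$, and let $\Gamma$ consist of the corresponding lower Jordan blocks. Then \eqref{phipsi} gives \eqref{linG}. If no point carries indices of both signs, the spectra of $\Lambda$ and $\Gamma$ are disjoint.

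For $(a,i)\ne(b,j)$ define
\begin{equation}\label{omega}
\omega(\xi,\zeta)=\frac{\psi_{b,j}(\xi)\,\phi_{a,i}(\zeta)}{\xi-\zeta}.
\end{equation}
This is a power series in $\xi-b$ and $\zeta-a$. That is clear for $a\ne b$, and for $a=b$ the numerator vanishes at $\xi=\zeta$ by \eqref{phipsi}. No pair $(a,i)$ occurs in both $\mathcal Z$ and $\mathcal P$, so we may set
\[
\Omega_{(b,j,s),(a,i,r)}=[(\xi-b)^s(\zeta-a)^r]\,\omega .
\]
Omitting subscripts, we have $(\xi-\zeta)\omega=\psi\phi$ and
\[
\partial\omega=\frac{\xi(\tp\psi)\phi+\zeta\psi\,\tp\phi}{\xi-\zeta}=\zeta\,\tp\omega+(\tp\psi)\phi .
\]
The Taylor coefficients of these two identities are the equations \eqref{syl}.

\emph{Step 3: $\Omega$ is invertible and $G=D$.} For $s\ge0$ put
\begin{equation}\label{g}
g_{b,j,s}(\zeta)=[(\xi-b)^s]\,\frac{\psi_{b,j}(\xi)}{\zeta-\xi}.
\end{equation}
This is the principal part of $(\zeta-b)^{-s-1}\psi_{b,j}(\zeta)$. The rows of $(\zeta-\Gamma)^{-1}\eta$ are the $g_{b,j,s}$ with $(b,j,s)\in\mathcal P$. By \eqref{phipsi} and \eqref{omega},
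\begin{equation}\label{pair}
\begin{aligned}
g_{b,j,s}\,\phi_{a,i}&=-[(\xi-b)^s]\,\omega\in\cO_a &&\text{if }(a,i)\ne(b,j),\\
g_{b,j,s}\,\phi_{b,j}&\in(\zeta-b)^{-s-1}+\cO_b .
\end{aligned}
\end{equation}
In particular the $g_{b,j,s}$ are linearly independent over $\cM$.

Consider $g=c+v(\zeta-\Gamma)^{-1}\eta$, where $c$ and $v$ are rows over $\cM$. By \eqref{pair}, the conditions in \eqref{test} with $\kappa_{a,i}\le0$ hold automatically. Those with $\kappa_{a,i}>0$ say that $c\theta-v\Omega=0$.

Suppose $v\Omega=0$ and take $c=0$. Then $gD^{-1}$ is a polynomial vanishing at infinity, so $g=0$ and $v=0$. Hence $\Omega$ is invertible. Each row of $G$ now satisfies $c\theta=v\Omega$. Therefore $GD^{-1}$ is a polynomial that tends to $I$ at infinity, and $G=D$.
\end{proof}

\section{Exact Equivalence for $\GL(n,\C)$ and $\mathrm U(n)$}

\subsection{Equivalence of the Two Representations}

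\begin{thm}[Exact Equivalence]\label{thm:equiv}
Let $q\in\C[\zeta]$ be monic of degree $M$, with $q(0)\ne0$.
\begin{enumerate}
\item[(1)] If $G$ is a quasi-Grammian and $q(\Gamma)=0$, then $T=qG$ is a quasi-Wronskian of order $M$.
\item[(2)] If $T$ is a quasi-Wronskian of order $M$, then $G=T/q$ is a quasi-Grammian of order $\rank q(\tL)$.
\end{enumerate}
In both cases
\begin{equation}
\tJ=q(0)\,J ,
\end{equation}
so the gauge fields and the WZW$_4$ action densities coincide identically. If $\det J_0$ is constant, the data representing $T$ and $G$ can be chosen so that $\det W=c\det\Omega$ with a constant $c\ne0$.
\end{thm}

\begin{proof}
Write $q=\prod_a(\zeta-a)^{\nu_a}$. Since $\delta q=0$, multiplication by $q^{\pm1}$ takes Darboux matrices to Darboux matrices. It shifts the weight by $\pm M$ and every index at $a$ by $\pm\nu_a$.

In case (1), $q(\zeta)(\zeta-\Gamma)^{-1}$ is a polynomial. So $qG$ is a polynomial Darboux matrix of weight $M$, and Proposition~\ref{prop:W} applies. In case (2), let $\kappa_{a,i}$ be the indices of $T$. The matrix $T/q$ has weight $0$, and by Proposition~\ref{prop:W}
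\begin{equation}\label{rank}
\deg(T/q)=\sum_{a,i}\max(\kappa_{a,i}-\nu_a,0)=\rank q(\tL).
\end{equation}
Now apply Proposition~\ref{prop:G}. The determinant identity is proved in Appendix~\ref{app:tau}.
\end{proof}

\subsection{Optimal Orders}

Let $\cW_M$ be the set of nonzero constant multiples of quasi-Wronskian solutions of order at most $M$. Define $\cG_N$ in the same way for quasi-Grammians. The superscripts $\mathrm s$ and $\mathrm u$ restrict to separated data and to unitary type.

\begin{thm}[Optimal Orders]\label{thm:orders}
For every seed and all $M,N\ge0$,
\begin{align*}
&(1)\quad \cG_N\subset\cW_M\iff M\ge N,\\
&(2)\quad \cW_M\subset\cG_N\iff N\ge(n-1)M,\\
&(3)\quad \cW_M\subset\cG^{\mathrm s}_N\iff N\ge nM.
\end{align*}
For every unitary seed, in addition,
\begin{align*}
&(4)\quad \cG^{\mathrm u}_N\subset\cW^{\mathrm u}_M\iff M\ge N,\\
&(5)\quad \cW^{\mathrm u}_M\subset\cG^{\mathrm u}_N\iff N\ge\lfloor n/2\rfloor M.
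\end{align*}
Whenever an inequality fails, the class on the left contains a solution that is not gauge equivalent to any member of the class on the right.
\end{thm}

\begin{cor}
For $N\ge1$, we have $\cW_N=\cG_N$ if and only if $n=2$, and $\cW_N^{\mathrm u}=\cG_N^{\mathrm u}$ if and only if $n\le3$.
\end{cor}

We prove the inclusions here and their optimality in Section~\ref{sec:lower}.

\begin{proof}[Proof of the inclusions]
For (1) and (4), take $q=\det(\zeta-\Gamma)$ in Theorem~\ref{thm:equiv}. If $G^\dagger G=I$, then $(qG)^\dagger(qG)=q^*q\,I$.

For the other parts, let $T$ have order $M$ and indices $\kappa_{a,i}$. For (2), note that $\sum_a\kappa_{a,1}\ge M$ by \eqref{sum}. So we can choose integers $0\le\nu_a\le\kappa_{a,1}$ with sum $M$. Then \eqref{rank} is at most $nM-M$. For (3), take $q=(\zeta-b)^M$, where $b\ne0$ is not an eigenvalue of $\tL$. Then $T/q$ has degree $nM$, and no point carries indices of both signs.

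For (5), let $T^\dagger T=hI$. The polynomial $h$ is real and monic of degree $2M$, and $h(0)\ne0$. Let $m_a=m_{\bar a}$ be its order of vanishing at $a$.

Suppose first that $a$ is real, and write $T=t^\ell(X+O(t))$ with $X\ne0$. On the real slice, $\operatorname{tr}X^\dagger X$ is a sum of squared moduli, so it is nonzero. Since $X^\dagger X$ is scalar, $X$ is invertible. Thus all indices at $a$ equal $\ell=m_a/2$, and we put $\nu_a=m_a/2$.

Now let $\operatorname{Im}a>0$. From $T=h\,(T^\dagger)^{-1}$ and \eqref{normal} we get
\begin{equation}\label{conj}
T=h\,(H_a^\dagger)^{-1}(\zeta-\bar a)^{-\kappa_a}\,\Phi_a^\dagger\qquad\text{at }\bar a .
\end{equation}
The indices at $\bar a$ are therefore the numbers $m_a-\kappa_{a,i}$. They are nonnegative, so $\kappa_{a,1}\le m_a$. With $k=\lfloor n/2\rfloor$, put $\nu_a=\kappa_{a,k+1}$ and $\nu_{\bar a}=m_a-\nu_a$.

The resulting polynomial $q$ has degree $M$ and satisfies $q^*q=h$. The indices of $G=T/q$ vanish at real points and are opposite at conjugate points. Hence
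\[
\deg G=\sum_{\operatorname{Im}a>0}\sum_{i=1}^n|\kappa_{a,i}-\kappa_{a,k+1}|
=\sum_{\operatorname{Im}a>0}\sum_{i=1}^k(\kappa_{a,i}-\kappa_{a,n+1-i})
\le k\sum_{\operatorname{Im}a>0}m_a\le kM .
\]

It remains to represent $G$ by data of unitary type. Since $U^\dagger=-U$, the matrix $(\Phi_a^\dagger)^{-1}$ is a wave matrix at $\bar a$. By \eqref{conj} it can serve as $\Phi_{\bar a}$ in Step 2 of Proposition~\ref{prop:G}, where neither the ordering of the indices nor the value of $\det\Phi_{\bar a}$ is used. Then $(a,i,r)\mapsto(\bar a,i,r)$ identifies $\mathcal Z$ with $\mathcal P$, and $\psi_{\bar a,i}=\phi_{a,i}^\dagger$ for all nonreal $a$. Thus $\eta=\theta^\dagger$ and $\Gamma=\Lambda^\dagger$, and \eqref{omega} gives $\Omega^\dagger=-\Omega$.
\end{proof}

If $\tL$ is diagonal, its indices are $0$ or $1$. The choice made for (2) then gives a separated quasi-Grammian with diagonal $\Lambda$ and $\Gamma$. Conversely, let $G$ be separated with diagonal $\Lambda$ and $\Gamma$, and let $q$ be the minimal polynomial of $\Gamma$. Then $qG$ has indices $0$ or $1$, so $\tL$ is diagonal. The examples used below for (1) and (2) are diagonal as well. These two statements therefore remain true within the diagonal families, which are of the form considered in \cite{Huang}.

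\subsection{Gauge-Invariant Lower Bounds}\label{sec:lower}

A solution does not determine its Darboux matrix, so counting the poles of one Darboux matrix does not bound the order from below. The next lemma controls the ambiguity.

\begin{lem}\label{lem:field}
There is a subfield $\F\subset\cM$, countably generated over $\C$ and depending only on the seed, with the following property. Every $n\times n$ matrix $R$ over $\cM(\zeta)$ with constant poles and $\delta R=[U,R]$ has entries in $\F(\zeta)$. For $J_0=I$ one can take $\F=\C(z,\tz,w,\tw)$.
\end{lem}

For a unitary seed we enlarge $\F$ so that $\F^*=\F$. We call a subspace of $\cM^n$ \emph{generic} if its Pl\"ucker coordinates are linearly independent over $\F$.

\begin{lem}\label{lem:exist}
Let $\Lambda$ be in upper and $\Gamma$ in lower Jordan form. Then \eqref{linG} has solutions $\theta,\eta$ whose entries, taken together, are algebraically independent over $\F$.
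\end{lem}

Both lemmas are proved in Appendix~\ref{app:generic}. For a normal form \eqref{normal}, let $V_{a,k}$ be the span of the values of $\phi_{a,1},\dots,\phi_{a,k}$ at $\zeta=a$.

\begin{lem}[Persistence of Gaps]\label{lem:gap}
Let $D$ and $D'$ be Darboux matrices, of any weights, whose solutions are gauge equivalent. Let $\kappa_i$ and $\sigma_i$ be their indices at $a$. If $1\le k<n$ and the space $V_{a,k}$ of $D$ is generic, then
\[
\sigma_k-\sigma_{k+1}\ \ge\ \kappa_k-\kappa_{k+1}.
\]
\end{lem}

\begin{proof}
Take $\gamma$ as in \eqref{gauge} and put $R=D'^{-1}\gamma D$. By (D3), $\delta R=[U,R]$. So the Laurent coefficients of $R$ at $a$ have entries in $\F$.

For an invertible matrix $X$ over $\cM((t))$, let $\pi_j(X)$ be the pole order of $\wedge^jX$. That is, $\pi_j(X)$ is minus the least valuation of a $j\times j$ minor, and $\pi_0=0$. By the Smith form, $\pi_j(X)$ is concave in $j$, and
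\[
\pi_j(D^{-1})=\kappa_1+\dots+\kappa_j,\qquad
\pi_j(RD^{-1})=\pi_j(D'^{-1}\gamma)=\sigma_1+\dots+\sigma_j .
\]
Since $\wedge^j$ is multiplicative,
\begin{equation}\label{sub}
\pi_j(RD^{-1})\le\pi_j(R)+\pi_j(D^{-1}).
\end{equation}
Equality holds for $j=k$. Indeed, $RD^{-1}H_a=R\Phi_at^{-\kappa}$, and the $k$-th exterior power of this matrix has the column
\[
t^{-(\kappa_1+\dots+\kappa_k)}\,(\wedge^kR)(\phi_{a,1}\wedge\dots\wedge\phi_{a,k}).
\]
The leading coefficient of $\wedge^kR$ is a nonzero matrix over $\F$. It cannot annihilate the Pl\"ucker vector of a generic subspace, so this column attains the bound.

Now form $2\pi_k-\pi_{k-1}-\pi_{k+1}$. Using equality at $k$ and \eqref{sub} at $k\pm1$, we obtain
\[
\sigma_k-\sigma_{k+1}\ge(\kappa_k-\kappa_{k+1})+\big(2\pi_k(R)-\pi_{k-1}(R)-\pi_{k+1}(R)\big).
\]
The last bracket is nonnegative by concavity.
\end{proof}

We apply the lemma to two kinds of examples.

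\medskip\noindent\emph{Example A.} Let $\tL$ have one Jordan block for each eigenvalue, and take $\Theta$ from Lemma~\ref{lem:exist}. As a polynomial in the entries of $\Theta$, $\det W$ is nonzero. To see this, give $\Theta$ the rows $v\tL^{jM}$, $0\le j<n$, where $v$ is a cyclic row vector for $\tL$. Hence $W$ is invertible.

At an eigenvalue $a$ with a block of size $\ell$, the indices of $T$ are $(\ell,0,\dots,0)$, and $V_{a,1}=\ker T(a)$. This kernel contains the first column of the corresponding block of $\Theta$, so it is generic.

\medskip\noindent\emph{Example B.} Let $1\le k<n$, and put
\[
\Lambda=\diag(\lambda_1I_k,\dots,\lambda_mI_k),\qquad
\Gamma=\diag(\mu_1I_k,\dots,\mu_mI_k),
\]
with $2m$ distinct nonzero numbers $\lambda_j,\mu_j$. Suppose that the blocks $\theta_j$ of $\theta$ and $\eta_j$ of $\eta$ have rank $k$, and that $\Omega$ is invertible.

By \eqref{Gnull}, $G(\lambda_j)\theta_j=0$ and $\eta_jG^{-1}(\mu_j)=0$. So there are at least $k$ positive indices at each $\lambda_j$ and at least $k$ negative ones at each $\mu_j$. Since $\deg G\le km$, the indices and subspaces are
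\begin{equation}\label{exB}
\begin{aligned}
&(\underbrace{1,\dots,1}_{k},0,\dots,0)\ \text{ at }\lambda_j, && V_{\lambda_j,k}=\operatorname{im}\theta_j,\\
&(0,\dots,0,\underbrace{-1,\dots,-1}_{k})\ \text{ at }\mu_j, && V_{\mu_j,n-k}=\ker\eta_j .
\end{aligned}
\end{equation}
Up to signs and a common factor, the Pl\"ucker coordinates of these spaces are the $k\times k$ minors of $\theta_j$ and of $\eta_j$. All of the spaces are therefore generic in the following two cases.

\begin{itemize}
\item[(B1)] Take $k=1$, with $\theta,\eta$ from Lemma~\ref{lem:exist}. As a polynomial in their entries, $\det\Omega$ is nonzero, since it becomes a Cauchy determinant when all $\theta_j$ and $\eta_j^T$ equal the first basis vector. So $\Omega$ is invertible.
\item[(B2)] For a unitary seed take $\operatorname{Im}\lambda_j>0$, $\mu_j=\bar\lambda_j$, $\theta$ from Lemma~\ref{lem:exist}, and $\eta=\theta^\dagger$. At real points
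\[
-\mathrm i\,\Omega=\int_0^\infty(\theta e^{\mathrm is\Lambda})^\dagger(\theta e^{\mathrm is\Lambda})\,ds ,
\]
which is positive definite wherever every $\theta_j$ has rank $k$. (This standard argument also appears in \cite{McL}.) So $\Omega$ is invertible and $G$ is of unitary type.
\end{itemize}

\begin{proof}[Proof of optimality in Theorem~\ref{thm:orders}]
In each case $\sigma_{a,i}$ denotes the indices of a competing Darboux matrix whose solution is gauge equivalent to that of the example.

(1) and (4). Use (B1), respectively (B2), with $k=1$ and $m=N$. Let the competitor be a quasi-Wronskian of order $M$, so that all $\sigma_{a,i}\ge0$. By Lemma~\ref{lem:gap}, its first index at each $\lambda_j$ and its first $n-1$ indices at each $\mu_j$ are positive. Then \eqref{sum} gives $nM\ge N+(n-1)N$, that is, $M\ge N$.

(2). Use Example A with $nM$ distinct eigenvalues, and let the competitor be a quasi-Grammian of order $N$. At each eigenvalue $\sigma_{a,1}>\sigma_{a,2}$. Let $s$ be the number of eigenvalues with $\sigma_{a,1}\le0$. Each of these carries at least $n-1$ negative indices, and each of the others carries a positive index. The two expressions in \eqref{deg} give
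\[
N\ge(n-1)s,\qquad N\ge nM-s .
\]
The first inequality yields $N\ge(n-1)M$ if $s\ge M$, and the second does so if $s\le M$.

(3). Use Example A with a single Jordan block, so that $\sigma_{a,1}-\sigma_{a,2}\ge nM$. A separated competitor of order $N$ has no indices of opposite signs at $a$. Hence $\sigma_{a,1}\ge nM$ or $\sigma_{a,2}\le-nM$. In both cases $N\ge nM$.

(5). Use (B2) with $k=\lfloor n/2\rfloor$ and $m=M$. Theorem~\ref{thm:equiv} with $q=\prod_j(\zeta-\mu_j)$ shows that this solution lies in $\cW_M^{\mathrm u}$. Let the competitor be any quasi-Grammian of order $N$. Its indices drop strictly after position $k$ at $\lambda_j$, and after position $n-k$ at $\mu_j$. At each of these $2M$ points, either all indices before the drop are positive or all indices after it are negative. So at least $\min(k,n-k)=k$ of them are nonzero. By \eqref{deg}, $2N\ge\sum_{a,i}|\sigma_{a,i}|\ge2kM$.
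\end{proof}

\subsection{$N$-Soliton Solutions}

For the vacuum seed and simple spectra, the conversion can be written down directly. Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis of $\C^n$.

\begin{cor}\label{cor:soliton}
Let $J_0=I$. Let $J$ be a quasi-Grammian with $\Lambda=\diag(\lambda_j)$ and $\Gamma=\diag(\mu_j)$, where the $2N$ parameters are distinct. Let $\theta_j$ be the columns of $\theta$, and assume $\eta_{j1}\ne0$ for all $j$. Then the blocks
\[
\Theta_j=\big(\theta_j,\ \eta_{j1}\mathbf e_2-\eta_{j2}\mathbf e_1,\ \dots,\ \eta_{j1}\mathbf e_n-\eta_{jn}\mathbf e_1\big),\qquad
\Lambda_j=\diag(\lambda_j,\mu_j,\dots,\mu_j)
\]
define a quasi-Wronskian of order $N$, and $\tJ=(-1)^N\mu_1\cdots\mu_N\,J$.
\end{cor}

\begin{proof}
The blocks solve \eqref{linW}. Since $\Omega$ is invertible, each $\theta_j$ is nonzero, so \eqref{exB} applies with $k=1$. For $T=\prod_j(\zeta-\mu_j)\,G$, the construction in Proposition~\ref{prop:W} gives a diagonal $\tL$. Its columns of $\Theta$ form bases of $\operatorname{im}\theta_j$ and of $\ker\eta_j$. The stated columns are other bases of the same spaces. The change of basis commutes with $\tL$, so it affects neither $T$ nor the invertibility of $W$.
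\end{proof}

For $n=2$ this is the identity of \cite{Li1}. It applies to the solitons of \cite{Huang}, where $\theta_j=(c_je^{L_j},c_j'e^{-L_j})^T$ with
\[
L_j=\alpha_j(\tw+\lambda_jz)+\beta_j(\tz+\lambda_jw),
\]
and $\eta_j$ has the same form with $\mu_j$ in place of $\lambda_j$. Suppose that all amplitudes and all phases $L_j$, including those of the $\eta_j$, are nonzero. Then the spaces in \eqref{exB} are generic, because an exponential of a nonzero linear form is not rational. The proof of Theorem~\ref{thm:orders}(1), together with $\cG_{N-1}\subset\cW_{N-1}$, shows that such a solution is not gauge equivalent to one of order less than $N$ in either family. The soliton number is thus a gauge invariant.

The failure of equal orders for $n\ge3$ is already visible at order one. Take $n$ distinct nonzero parameters $\lambda_j$, nonzero phases $L_j$ as above, and
\[
\Theta=\big(e^{(i-1)L_j}\big)_{1\le i,j\le n},\qquad
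\tJ=-\Theta\,\diag(\lambda_1,\dots,\lambda_n)\,\Theta^{-1}.
\]
The Vandermonde matrix $\Theta$ is invertible, and each of its columns spans a generic line. By the proof of Theorem~\ref{thm:orders}(2), the least order of a quasi-Grammian gauge equivalent to $\tJ$ is exactly $n-1$.

\section{Concluding Remarks}

For every rank and every holomorphic seed, the quasi-Grammian and quasi-Wronskian constructions generate the same ASDYM fields. They differ only in how they measure the size of a solution. The least Grammian order of a Darboux matrix is its McMillan degree, whereas the Wronskian order is its degree as a polynomial. Theorem~\ref{thm:orders} gives the exact relation between the two measures. Part (3) shows that overlapping spectra cannot be avoided without cost, even for $n=2$. Part (5) settles the comparison for $\mathrm U(n)$ in split signature: the orders agree for $\mathrm U(3)$ and first differ for $\mathrm U(4)$.

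Our identities are identities of meromorphic functions. We have not studied regularity on the real slices, the reality conditions of the other signatures, or spectral matrices that depend on the coordinates. The arguments concern only the Lax operators and their formal solutions, so it is natural to ask which of the bounds survive the reductions of the ASDYM equation to lower dimensions.

\appendix

\section{Proof of Lemma~\ref{lem:normal}}\label{app:normal}

We use lattices, as in loop group theory \cite{PS}, and the standard fact from differential algebra that a subspace stable under derivations has a basis of constants.

Write $\cO=\cO_a$ and $X=D\Psi_a$, so that $\delta X=U'X$. The lattice $L=X^{-1}\cO^n\subset\cM((t))^n$ is stable under both operators $\delta$. Indeed, for $f\in L$ we have $X\delta f=\delta(Xf)-U'Xf\in\cO^n$.

The operator $Y=z\partial_{\tw}+w\partial_{\tz}$ is a derivation of $\cM$. Hence $E=\exp(tY)$ is an automorphism of $\cM((t))$ that fixes $t$ and preserves $\cO$. From $[\partial,Y]=\tp$ and $[\tp,Y]=0$ we get
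\[
\delta E=E\,\delta_a,\qquad \delta_a:=\partial-a\tp .
\]
So $L'=E^{-1}L$ is a lattice stable under both operators $\delta_a$, and these act on each Laurent coefficient separately. Let $\mathcal F\subset\cM$ be the field of functions annihilated by both $\delta_a$.

Choose $\ell$ with $t^\ell\cO^n\subset L'\subset t^{-\ell}\cO^n$. Then $L'/t^\ell\cO^n$ is a $\delta_a$-stable subspace of $t^{-\ell}\cO^n/t^\ell\cO^n\cong\cM^{2\ell n}$. Let $f$ belong to its reduced echelon basis. The vector $\delta_af$ lies in the subspace and vanishes in every pivot position, so it is zero. Thus $L'$ is generated over $\cO$ by finitely many vectors with entries in $\mathcal F((t))$, among them the $t^\ell\mathbf e_i$.

The Smith form over $\mathcal F[[t]]$ now gives $L'=Bt^{-\kappa}\cO^n$, with $B\in\GL(n,\mathcal F[[t]])$ and $\kappa_1\ge\dots\ge\kappa_n$. Dividing the first column of $B$ by $\det B$, we may assume $\det B=1$. Put $\Phi_a=\Psi_aE(B)$. Since $\delta E(B)=E(\delta_aB)=0$, this is a wave matrix, and $\det\Phi_a=\det\Psi_a$. Finally $D^{-1}\cO^n=\Psi_aL=\Phi_at^{-\kappa}\cO^n$. Hence $H_a=D\Phi_at^{-\kappa}$ lies in $\GL(n,\cO)$, and $\kappa=\kappa_a$ by uniqueness of the Smith form. \hfill$\Box$

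\section{Proof of the Determinant Identity}\label{app:tau}

Let $T=qG$ with $q=\prod_a(\zeta-a)^{\nu_a}$, and let $\kappa_{a,i}$ be the indices of $G$. Those of $T$ are $\kappa_{a,i}+\nu_a\ge0$, and the same wave matrices $\Phi_a$ serve for both. We build $W$ and $\Omega$ from them as in Propositions~\ref{prop:W} and~\ref{prop:G}. Since $\det J_0$ is constant, $\det\Phi_a=1$.

The matrix $W$ represents the map that sends a polynomial row $p$ of degree less than $M$ to the first $\kappa_{a,i}+\nu_a$ Taylor coefficients of each $p\phi_{a,i}$. Put $g=p/q$. Expansion in partial fractions, and multiplication by the units $t^{\nu_a}/q\in\C[[t]]$, are constant changes of basis. Up to a nonzero constant, $\det W$ is therefore the determinant of
\[
g\longmapsto\big([t^r](g\phi_{a,i})\big)_{a,\,i,\ -\nu_a\le r<\kappa_{a,i}}
\]
in the basis $(\zeta-b)^{-s-1}\mathbf e_j^T$, $0\le s<\nu_b$.

Replace this basis by the rows $g_{b,j,s}$ of \eqref{g}, $0\le s<\nu_b$. The change is block triangular with diagonal blocks $\Phi_b^{-1}|_{\zeta=b}$, so it has determinant $1$. By \eqref{pair}, a column $(a,i,r)$ with $r<0$ now has a single nonzero entry, equal to $1$, in the row $(a,i,-r-1)$. Expand along all such columns. This removes the rows $(b,j,s)$ with $\max(0,-\kappa_{b,j})\le s<\nu_b$. The remaining rows are indexed by $\mathcal P$ and the remaining columns by $\mathcal Z$. By \eqref{pair} they form the matrix $-\Omega$. Hence $\det W=c\det\Omega$ with $c\in\C\setminus\{0\}$. \hfill$\Box$

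\section{Proof of Lemmas~\ref{lem:field} and~\ref{lem:exist}}\label{app:generic}

\begin{proof}[Proof of Lemma~\ref{lem:field}]
After multiplying by an element of $\C[\zeta]$, we may assume $R=\sum_{k=0}^dR_k\zeta^k$. Put $R_k=0$ for all other integers $k$. The equation becomes
\begin{equation}\label{tw}
\partial R_k-\tp R_{k-1}=[U,R_k],\qquad k\in\mathbb Z .
\end{equation}

Suppose first that $U=0$. Any derivative of $R_k$ of order $d+1$ contains more than $k$ factors $\partial$ or more than $d-k$ factors $\tp$. By \eqref{tw}, it equals a derivative of some $R_j$ with $j<0$ or $j>d$, so it vanishes. Thus every $R_k$ is a polynomial of degree at most $d$ in the coordinates. This proves the last assertion.

For general $U$, expand a nonzero solution at a point where it and $U$ are holomorphic. Its homogeneous part of lowest degree solves \eqref{tw} with $U=0$, so that degree is at most $d$. A solution is therefore determined by its $d$-jet at such a point. Finitely many solutions are always holomorphic at some common point. Hence the solutions of degree at most $d$ in $\zeta$ form a complex vector space of dimension at most $n^2(d+1)\binom{d+4}{4}$. Let $\F$ be generated over $\C$ by the entries of the coefficients of bases of these spaces, for $d=0,1,2,\dots$.
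\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
Let $\F'$ be obtained from $\F$ by adjoining $z$ and the entries of all Taylor coefficients of $\Psi_a$, for the eigenvalues $a$ of $\Lambda$ and $\Gamma$. This field is countably generated.

For fixed $a$, the functions $e^{c(\tw+az)}$ are algebraically independent over $\C$ as $c$ runs over a $\mathbb Q$-basis of $\C$, which is uncountable. So any countably generated subfield of $\cM$ leaves one of them transcendental. We can therefore choose successively, for each Jordan block of size $\ell$ and eigenvalue $a$, a set of $n\ell$ such exponentials, so that all chosen functions are algebraically independent over $\F'$.

For a block of $\Lambda$, arrange the corresponding functions $e^{c(\tw+\zeta z)}$ into columns $f_0,\dots,f_{\ell-1}$ of length $n$, and put
\[
\phi=\Psi_a\sum_{r<\ell}t^rf_r .
\]
Then $\delta\phi=U\phi$, so the first $\ell$ Taylor coefficients of $\phi$ form a block of $\theta$ solving \eqref{linG}. Since $e^{c(\tw+\zeta z)}=e^{c(\tw+az)}e^{ctz}$, these coefficients arise from the $n\ell$ chosen exponentials by a block triangular matrix over $\F'$. Its diagonal blocks equal $\Psi_a|_{\zeta=a}$, so it is invertible and preserves algebraic independence. For a block of $\Gamma$, use $\sum_{r<\ell}t^rf_r^T\,\Psi_a^{-1}$ in the same way.
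\end{proof}

\end{document}
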